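\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\JUE}{JUE}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Jacobi sum rule for operator measures:\\ all parameters and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
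\maketitle

\begin{abstract}
Gamboa, Nagel and Rouault proved a sum rule for $p\times p$ matrix measures on $[0,1]$ relative to a Kesten--McKay law. We prove it for measures with values in any semifinite von Neumann algebra, and for every reference law whose canonical moments alternate between two numbers $u,v\in(0,1)$. The Kesten--McKay laws fill one quarter of this square, and the remaining laws have atoms. We also show that no other reference law admits a sum rule with one nonnegative term per canonical moment. The same method gives the Killip--Simon sum rule in every semifinite algebra. As an application, we obtain large deviations for spectral matrix measures of the Jacobi ensemble when the block size grows at any sublinear rate.
\end{abstract}

\section{Introduction}

There are two ways to say that a probability measure is close to a reference measure: one can compare densities and supports, or one can compare the recursion coefficients of the orthogonal polynomials. A sum rule states that two such discrepancies are exactly equal. The model result on the real line is due to Killip and Simon \cite{KS}. Its reference measure is the semicircle law, and its spectral side is a relative entropy plus a cost for each atom outside $[-2,2]$.

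Gamboa, Nagel and Rouault \cite{GNR16} recognized both sides as large deviation rate functions. In this way they found sum rules relative to the Marchenko--Pastur and Kesten--McKay laws, and later to other equilibrium measures \cite{GNR20}. For matrix measures, the semicircle case is due to Damanik, Killip and Simon \cite{DKS}, the Marchenko--Pastur case is in \cite{GNR19}, and the Kesten--McKay, or Jacobi, case is the main theorem of \cite{GNRJ}. In that theorem the block size $p$ is finite, and the canonical moments $u,v,u,v,\dots$ of the reference law satisfy
\begin{equation}\label{triangle}
v\le \min(u,1-u).
\end{equation}
To our knowledge, this restriction has not been removed even for $p=1$; see the account in \cite{GNR23}. In infinite dimension, Gamboa and Rouault \cite{GR} studied operator measures on the circle, and Missaoui \cite{Mi} recently proved the Killip--Simon sum rule for Jacobi matrices with blocks in $B(\Hh)$ and boundedly invertible off-diagonal blocks.

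Our main result, Theorem \ref{main}, is the Jacobi sum rule for all $(u,v)\in(0,1)^2$ and all probability measures on $[0,1]$ with values in a semifinite von Neumann algebra. No nondegeneracy is assumed. Outside the triangle \eqref{triangle} the reference law has atoms at $0$ or $1$. These enter the entropy, and the outlier cost drops there from $+\infty$ to $0$. Theorem \ref{converse} shows that the list of reference laws is now complete. Theorem \ref{hermite} extends the sum rule of \cite{Mi} from $B(\Hh)$ to all semifinite algebras. Algebras of type II arise naturally here: by Theorem \ref{ldp}, they carry the rate function of the Jacobi ensemble when $p\to\infty$.

The obstacles are the following. In type II, the spectrum outside the band may be continuous, Stieltjes transforms need not have boundary values, and the coefficients need not be invertible even when their cost is finite. Moreover, the algebra need not be approximable by matrices \cite{MIP}, so the matrix theorem cannot serve as a starting point. We therefore argue analytically. We use the step-by-step and semicontinuity scheme of \cite{KS}, removing one canonical moment at a time. Each step exchanges $u$ and $v$, which is why the whole square is the natural parameter set. Zeros and poles are replaced by a Krein spectral shift function. A bounded phase function is also used, for matrices, in \cite{Mi}. From that paper we also take the device of compressing a measure and completing it by the reference law.

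Section \ref{s2} introduces canonical moments, entropy and multiplicity for operator measures. The sum rules are stated in Section \ref{s3}. Sections \ref{s4} and \ref{s5} contain the random matrix model and its large deviations. The main results are proved in Section \ref{s6}, and the technical lemmas in Section \ref{s7}.

\section{Operator measures and their coefficients}\label{s2}

Throughout, $\M$ is a von Neumann algebra on a separable Hilbert space $\Hh$, with a faithful normal semifinite trace $\tau$. Examples are the $p\times p$ matrices, $B(\Hh)$, and factors of type II. \emph{Invertible} means boundedly invertible. For a self-adjoint $Y$ affiliated with $\M$ and a Borel function $f$ with values in $[0,\infty]$, we write $\tau f(Y)$ for the integral of $f$ against $A\mapsto\tau(1_A(Y))$, with $0\cdot\infty=0$.

Recall that $\tau$ is a countable sum of vector functionals. We use two standard facts, in which $f\ge0$ is lower semicontinuous on a compact interval containing all the spectra involved.
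\begin{itemize}
\item[(T1)] If $Y_j\to Y$ strongly, then $\tau f(Y)\le\liminf\tau f(Y_j)$.
\item[(T2)] If $f$ is convex and $e$ is a projection of finite trace, then $\tau f(eYe)\le\tau f(Y)$, where the left side is computed in $e\M e$. This follows from Jensen's trace inequality \cite{BK}.
\end{itemize}
When $\tau(1)=1$, we put $\ell(Y)=\tau\log|Y|$ for invertible $Y$. By \cite{FK}, $\ell$ is norm continuous, $\ell(YZ)=\ell(Y)+\ell(Z)$, $\ell(Y^*)=\ell(Y)$ and $\ell(e^Y)=\re\tau(Y)$.

Let $\Pp(\M)$ be the set of weakly countably additive measures $\Sigma$ on $[0,1]$ with values in $\M_+$ and total mass $1$. The moments of $\Sigma$ are $M_k=\int x^kd\Sigma$, and its Stieltjes transform is $G(z)=\int(z-x)^{-1}d\Sigma(x)$. We write $\Sigma_j\to\Sigma$ if all moments converge strongly. A scalar measure $\mu$ is identified with $\mu\cdot1$.

\subsection{Canonical moments via two projections}

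For $0\le U\le1$, set
\[
R=(U(1-U))^{1/2},\qquad \Theta(U)=\begin{pmatrix}U&R\\R&1-U\end{pmatrix}.
\]
The matrix $\Theta(U)$ is a projection, as in \cite{Ha}. Let $P,Q$ be projections on a Hilbert space, and let $E_0$ be an isometry from $\Hh$ into the range of $P$. The spectral measure of this triple is $A\mapsto E_0^*1_A(PQP)E_0$. Every $\Sigma\in\Pp(\M)$ arises in this way: if $X$ is a Naimark dilation of $\Sigma$, take $P=1\oplus0$ and $Q=\Theta(X)$.

Put $P_k=Q$ for odd $k$ and $P_k=P$ for even $k$. Given the isometry $E_{k-1}$, let
\[
U_k=E_{k-1}^*P_kE_{k-1},\qquad R_k=(U_k(1-U_k))^{1/2}.
\]
The operator $P_kE_{k-1}-E_{k-1}U_k$ has modulus $R_k$. If $R_k$ is not injective, we stop. Otherwise polar decomposition gives an isometry $E_k$ with
\begin{equation}\label{lanczos}
P_kE_{k-1}=E_{k-1}U_k+E_kR_k,\qquad P_kE_k=E_{k-1}R_k+E_k(1-U_k).
\end{equation}
The second identity follows by applying $P_k$ to the first and cancelling $R_k$. Let $\Ll_k$ be the span of the ranges of $E_0,\dots,E_k$, with $\Ll_{-1}=0$. By induction, $\Ll_{k-2}$ reduces $P_k$ and these ranges are mutually orthogonal.

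Put $W_k=R_1\cdots R_k$ and $W_0=1$. We have $M_k=Z^*P_kZ$ with $Z=P_{k-1}\cdots P_1E_0$. By \eqref{lanczos}, $Z-E_{k-1}W_{k-1}^*$ has range in $\Ll_{k-2}$. Hence
\begin{equation}\label{moments}
M_k=q_k(U_1,R_1,\dots,U_{k-1},R_{k-1})+W_{k-1}U_kW_{k-1}^*
\end{equation}
for a universal noncommutative polynomial $q_k$. Since $W_{k-1}$ is injective, \eqref{moments} determines the $U_k$ successively from $\Sigma$. It also shows that they commute with the commutant of the moments. So they lie in the von Neumann algebra generated by the moments, and in particular in $\M$.

We call the $U_k$ the \emph{canonical moments} of $\Sigma$. We call $\Sigma$ \emph{nontrivial} if the recursion never stops.

Conversely, any sequence $0\le U_k\le1$ in $\M$ defines two projections on $\ell^2(\mathbb N_0;\Hh)$,
\begin{equation}\label{PQ}
Q=\Theta(U_1)\oplus\Theta(U_3)\oplus\cdots,\qquad P=1\oplus\Theta(U_2)\oplus\Theta(U_4)\oplus\cdots .
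\end{equation}
This is a form of the factorization of CMV matrices used in \cite{KN}. Let $\Psi(U_1,U_2,\dots)\in\Pp(\M)$ be their spectral measure at the zeroth coordinate. The coordinate embeddings satisfy \eqref{lanczos}, so \eqref{moments} holds for all $k$. Thus the canonical moments of $\Psi(U)$ are the $U_k$, up to the stopping index. A nontrivial measure is the image under $\Psi$ of its canonical moments.

For matrices, \eqref{moments} shows that, given the lower moments, $M_k$ ranges from $M_k^-=q_k$ to $M_k^+=q_k+W_{k-1}W_{k-1}^*$. So $U_k$ is similar to the canonical moment $(M_k^+-M_k^-)^{-1}(M_k-M_k^-)$ of \cite{DS,GNRJ}, and unitarily conjugate to its Hermitian version.

\begin{lem}\label{domination}
Let $\mu$ be a scalar measure with infinite support. There are constants $c_k>0$ such that every $\Sigma\ge\mu$ in $\Pp(\M)$ satisfies $c_k\le U_k\le1-c_k$ for all $k$. On the set of these measures, $\Sigma_j\to\Sigma$ implies strong convergence of each canonical moment.
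\end{lem}

The next lemma is an operator version of one step of Wall's continued fraction \cite{Wall}.

\begin{lem}\label{shiftlem}
Let $\Sigma=\Psi(U_1,U_2,\dots)$, and let $\tilde\Sigma=\Psi(U_2,U_3,\dots)$ be its shift, with Stieltjes transform $\tilde G$. Assume that $U_1$ and $V=1-U_1$ are invertible, and put
\[
T=U_1V^{-1},\qquad D(z)=\int\frac{1-x}{z-x}\,d\Sigma(x)=1+(1-z)G(z).
\]
Then, for $z\notin[0,1]$,
\begin{equation}\label{shift}
D(z)^{-1}=z-z(1-z)\,T^{1/2}\tilde G(z)T^{1/2}.
\end{equation}
\end{lem}

\subsection{Density and entropy}\label{s22}

Let $\nu$ be a scalar probability measure. Consider families $g(x)$ of positive self-adjoint operators, possibly unbounded, such that $(1+g(x))^{-1}$ is weakly measurable. We order them as quadratic forms, $\nu$-almost everywhere. We write $g\nu\le\Sigma$ if
\[
\int_A\|g(x)^{1/2}\zeta\|^2d\nu(x)\le\langle\Sigma(A)\zeta,\zeta\rangle\qquad\text{for all Borel sets $A$ and all }\zeta\in\Hh.
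\]
The left side then defines an operator measure $g\nu$.

Let $\phi(t)=t-1-\log t$, $\Phi(s,y)=s\phi(y/s)$ and $\Phi(0,y)=y$. For a finite partition $\pi$ of $[0,1]$ into intervals, single points being allowed, set
\[
\K_\pi(\nu|\Sigma)=\sum_{A\in\pi}\tau\,\Phi(\nu(A),\Sigma(A)).
\]

\begin{lem}\label{density}
For every $\Sigma\in\Pp(\M)$ there is a largest family $h$ with $h\nu\le\Sigma$, and $h(x)$ is affiliated with $\M$. Put $\Sigma^s=\Sigma-h\nu$ and
\begin{equation}\label{entropy}
\K(\nu|\Sigma)=\int\tau\phi(h(x))\,d\nu(x)+\tau\Sigma^s([0,1]).
\end{equation}
Then $\K_{\pi_n}(\nu|\Sigma)\uparrow\K(\nu|\Sigma)$ for every refining sequence $(\pi_n)$ with mesh tending to $0$.
\end{lem}

If $\tau(1)<\infty$, the linear terms cancel and $\K(\nu|\Sigma)=-\int\tau\log h\,d\nu$. For matrices, $h$ is the usual Radon--Nikodym derivative and $\K(\nu|\Sigma)=-\int\log\det h\,d\nu$ is the entropy of \cite{GNRJ}. In general, $h\nu$ is analogous to the regular part of a quadratic form \cite{Si}.

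\subsection{Multiplicity}\label{s23}

For $Y\in\M_+$, let $\rk Y$ be the trace of its support projection. For a positive $\M$-valued measure $\Lambda$, put
\[
\Nn_\Lambda(A)=\sup\Big\{\sum_i\rk\Lambda(A_i):\ A_1,\dots,A_r\text{ disjoint Borel subsets of }A\Big\}.
\]
Since $\rk\Lambda(\cdot)$ is countably subadditive, $\Nn_\Lambda$ is a measure. It does not change if $\Lambda$ is multiplied by a positive scalar function, or replaced by $C\Lambda C^*$ with $C$ invertible. For matrices and for $B(\Hh)$, $\Nn_\Lambda(A)$ is the sum of the ranks of the atoms in $A$ if $\Lambda$ is purely atomic on $A$, and is infinite otherwise.

The following lemma is a form of Krein's trace formula; compare \cite{ADS}.

\begin{lem}\label{krein}
Let $\tau(1)=1$. Let $\Lambda$ be a positive $\M$-valued measure on $[0,1]$ which dominates a positive multiple of Lebesgue measure on some interval. Let $V$ be its total mass and $D$ its Stieltjes transform. Then $-D^{-1}$ is the sum of an affine function and the Stieltjes transform of a positive measure $\Lambda_1$. There is a function $0\le\xi\le1$ such that
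\begin{align}
\ell(D(z))&=\ell(V)-\log|z|+\re\int_0^1\frac{\xi(t)}{z-t}\,dt,&&\im z>0,\label{phase}\\
\int f\,d\Nn_\Lambda&=\int f\,d\Nn_{\Lambda_1}+\int_0^1f'(t)\xi(t)\,dt,&&0\le f\in C_c^\infty(0,1).\label{trace}
\end{align}
On an interval where $D$ is analytic and invertible, $\xi=0$ if $D$ is positive and $\xi=1$ if $D$ is negative.
\end{lem}

By an affine change of variable, Sections \ref{s22} and \ref{s23} apply to any compact interval.

\section{The Jacobi sum rule}\label{s3}

Fix $u,v\in(0,1)$. Let $u_k=u$ for odd $k$ and $u_k=v$ for even $k$. Put
\[
x_\pm=\Big(\sqrt{u(1-v)}\pm\sqrt{v(1-u)}\Big)^2,\qquad I=[x_-,x_+],\qquad\Delta(z)=(z-x_-)(z-x_+).
\]
Then $\Delta(0)=(u-v)^2$ and $\Delta(1)=(1-u-v)^2$. The reference measure is the free binomial, or Wachter, law
\begin{equation}\label{nu}
\nu_{u,v}=\frac1v\Big(\rho(x)dx+(v-u)_+\delta_0+(u+v-1)_+\delta_1\Big),\qquad\rho(x)=\frac{\sqrt{-\Delta(x)}}{2\pi x(1-x)}1_I(x).
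\end{equation}
With the branch $\sqrt{\Delta(z)}\sim z$ at infinity, its Stieltjes transform is
\begin{equation}\label{Gnu}
G_{u,v}(z)=\frac{(1-2v)z+v-u-\sqrt{\Delta(z)}}{2vz(1-z)}.
\end{equation}
Since $(z+v-u)^2-\Delta(z)=4v(1-u)z$, we have
\[
\frac1{1+(1-z)G_{u,v}(z)}=\frac{z+v-u+\sqrt{\Delta(z)}}{2(1-u)}=z-z(1-z)\frac u{1-u}G_{v,u}(z).
\]
So $\nu_{u,v}$ has mean $u$ and, by Lemma \ref{shiftlem}, its shift is $\nu_{v,u}$. Its canonical moments are therefore the $u_k$.

The outlier cost $F=F_{u,v}:[0,1]\to[0,\infty]$ is defined by
\[
F(x)=\begin{cases}0&\text{if }x\in\supp\nu_{u,v},\\[1mm]
\displaystyle\Big|\int_{x_\pm}^x\frac{\sqrt{\Delta(t)}}{t(1-t)}\,dt\Big|&\text{otherwise,}\end{cases}
\]
where $x_\pm$ is the endpoint of $I$ nearest to $x$. It is lower semicontinuous. It is infinite at $0$ exactly when $u>v$, and at $1$ exactly when $u+v<1$. Finally, let
\[
H_s(t)=s\log\frac st+(1-s)\log\frac{1-s}{1-t}\in[0,\infty],\qquad0\le t\le1.
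\]

\begin{thm}\label{main}
For all $u,v\in(0,1)$ and every $\Sigma\in\Pp(\M)$,
\begin{equation}\label{sumrule}
v\,\K(\nu_{u,v}|\Sigma)+\int F_{u,v}\,d\Nn_\Sigma=\sum_{k\ge1}\tau H_{u_k}(U_k)
\end{equation}
as an identity in $[0,\infty]$.
\end{thm}

If the canonical moments stop, the sum is over those that are defined, and its last term is infinite. We denote the left side of \eqref{sumrule} by $\Ss_{u,v}(\Sigma)$ and the right side by $\Cc_{u,v}(\Sigma)$.

\begin{rem}
The parameters of \cite{GNRJ} are $\kappa_1=(u-v)/v$ and $\kappa_2=(1-u-v)/v$. The condition $\kappa_1,\kappa_2\ge0$ imposed there is \eqref{triangle}. The whole square corresponds to $\kappa_1,\kappa_2,\kappa_1+\kappa_2>-1$. For matrices, and under \eqref{triangle}, dividing \eqref{sumrule} by $v$ gives Theorem 3.1 of \cite{GNRJ}. The outlier cost then carries the factor $1/v=2+\kappa_1+\kappa_2$, which is omitted in the formula printed there but appears in \cite{GNR23}.
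\end{rem}

If $\Cc_{u,v}(\Sigma)$ is finite, then $h(x)$ is injective for $\nu_{u,v}$-almost every $x$. In type I we obtain the following gem.

\begin{cor}\label{gem}
Let $\M=B(\Hh)$ with $\dim\Hh\le\infty$, and let $\Sigma$ be nontrivial. Then $\sum_k\tr(U_k-u_k)^2<\infty$ if and only if the following conditions hold.
\begin{enumerate}
\item On $(0,1)\setminus I$ the measure $\Sigma$ is purely atomic, and its atoms $\lambda_i$ there, repeated according to rank, satisfy $\sum_i\operatorname{dist}(\lambda_i,I)^{3/2}<\infty$.
\item $\Sigma(\{0\})=0$ if $u>v$, and $\Sigma(\{1\})=0$ if $u+v<1$.
\item $\int\tr\phi(h)\,d\nu_{u,v}<\infty$ and $\tr\Sigma^s([0,1])<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Near an endpoint of $I$ lying in $(0,1)$, $F$ is comparable to $\operatorname{dist}(\cdot,I)^{3/2}$. So the three conditions say that $\Ss_{u,v}(\Sigma)<\infty$. On the other side, $H_s(t)\ge2(t-s)^2$, and $H_s(t)=O((t-s)^2)$ near $s$. If $\bigoplus_k(U_k-u_k)$ is Hilbert--Schmidt, only finitely many of its eigenvalues lie outside a given neighbourhood of $0$. Each of these has finite cost, by nontriviality.
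\end{proof}

The next theorem shows that the family of reference laws cannot be enlarged. It is enough to consider scalar measures, and no regularity is asked of the functions involved.

\begin{thm}\label{converse}
Let $\nu$ be a probability measure on $[0,1]$ with infinite support. The following are equivalent.
\begin{enumerate}
\item There are functions $f_k:(0,1)\to[0,\infty]$ and a functional $\mathcal O\ge0$, vanishing when $\mu\ll\nu$, such that
\begin{equation}\label{abstract}
\K(\nu|\mu)+\mathcal O(\mu)=\sum_{k\ge1}f_k(U_k(\mu))
\end{equation}
for all probability measures $\mu$ on $[0,1]$ with infinite support.
\item $\nu=\nu_{u,v}$ for some $u,v\in(0,1)$.
\end{enumerate}
\end{thm}

\begin{rem}
With the log-determinant entropy, nothing is gained from a non-scalar matrix reference $\Sigma_0=h_0\nu$ with $\K(\nu|\Sigma_0)<\infty$. Indeed, $-\int\log\det(h_0^{-1}h)\,d\nu$ equals $\K(\nu|\Sigma)-\K(\nu|\Sigma_0)$, which is negative at $\Sigma=\nu$ unless $h_0=1$. We do not consider other notions of matrix relative entropy.
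\end{rem}

Our method also applies to the semicircle law $\SC$ on $[-2,2]$. Let $\Sigma$ be a compactly supported $\M$-valued probability measure on $\mathbb R$, with Naimark dilation $(X,E_0)$. The block Lanczos recursion
\[
XE_{k-1}=E_{k-2}A_{k-1}+E_{k-1}B_k+E_kA_k,\qquad A_0=0,
\]
defines its Jacobi coefficients $B_k=B_k^*$ and $A_k\ge0$. It stops at the first $k\ge1$ for which $A_k$ is not injective. Let $F_{\SC}(x)=\int_2^{|x|}\sqrt{t^2-4}\,dt$ for $|x|>2$, and $F_{\SC}=0$ on $[-2,2]$.

\begin{thm}\label{hermite}
For every such $\Sigma$,
\[
\K(\SC|\Sigma)+\int F_{\SC}\,d\Nn_\Sigma=\sum_{k\ge1}\Big(\tfrac12\tau(B_k^2)+\tau\phi(A_k^2)\Big).
\]
\end{thm}

For matrices this is the sum rule of \cite{DKS}. For $B(\Hh)$ and invertible $A_k$ it is the one of \cite{Mi}.

\section{Randomization: two random projections}\label{s4}

In $\mathbb C^n$, let $P$ be the projection onto the first $N$ coordinates, and let $Q$ be a uniformly distributed projection of rank $K$. Let $E_0$ be the embedding of the first $p\le N$ coordinates, and let $\Sigma_n$ be the spectral measure of $(P,Q,E_0)$.

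Write $\JUE_p(a,b)$ for the law with density proportional to $\det U^a\det(1-U)^b$ on the $p\times p$ matrices $0<U<1$. We use the following classical fact \cite{Co}: the $p\times p$ corner of a uniform projection of rank $r\ge p$ and corank $s\ge p$ has law $\JUE_p(r-p,s-p)$.

In particular, for $K=N+a$ and $n=2N+a+b$ with $a,b\ge0$, the measure $\Sigma_n$ is the spectral matrix measure of $\JUE_N(a,b)$. For the other ranks, the compression of $Q$ has eigenvalues at $0$ or $1$.

\begin{thm}\label{law}
The canonical moments $U_1,\dots,U_m$ of $\Sigma_n$ are independent, with
\[
U_{2k-1}\sim\JUE_p(K-kp,\;n-K-kp),\qquad U_{2k}\sim\JUE_p(N-(k+1)p,\;n-N-kp),
\]
provided that these parameters are nonnegative for all indices up to $m$.
\end{thm}

For $N\le\min(K,n-K)$ and $N$ a multiple of $p$, these laws were found in \cite[Theorem 4.2]{GNRJ} by a Jacobian computation, which also covers non-integer $a,b$. Our proof is a block version of the scalar reductions in \cite{KN,ES}.

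\section{Large deviations}\label{s5}

To let $p$ grow, we need a state space that does not depend on $p$. When $\tau(1)=1$, the \emph{law} of $\Sigma\in\Pp(\M)$ is the family of all numbers $\tau(M_{k_1}\cdots M_{k_r})$. Let $\mathcal X$ be the closure, in the product topology, of the set of laws of matrix measures of all sizes, taken with normalized traces. It is compact and metrizable.

We shall see that each point of $\mathcal X$ is the law of an operator measure. Two measures with the same law generate isomorphic tracial algebras. Hence $\Cc_{u,v}$, and so $\Ss_{u,v}$, is a function on $\mathcal X$. For the definition of a large deviation principle (LDP) we refer to \cite{DZ}.

\begin{thm}\label{ldp}
Let $n\to\infty$ with $K/n\to u$ and $N/n\to v$, where $u,v\in(0,1)$.
\begin{enumerate}
\item[(i)] If $p$ is fixed, then $\Sigma_n$ satisfies the LDP in the space of $p\times p$ probability measures on $[0,1]$, with speed $n$ and good rate function $\Ss_{u,v}$, computed with the usual trace.
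\item[(ii)] If $p\to\infty$, then the law of $\Sigma_n$ satisfies the LDP in $\mathcal X$, with speed $np$ and good rate function $\Ss_{u,v}$, if and only if $p/n\to0$.
\end{enumerate}
\end{thm}

Under \eqref{triangle}, part (i) corresponds to the large deviation results of \cite{GNR19,GNRJ}.

\section{Proof of the main results}\label{s6}

\subsection{Proof of Theorem \ref{main}}\label{s61}

Write $\nu=\nu_{u,v}$, $\Ss=\Ss_{u,v}$ and $\Cc=\Cc_{u,v}$. Call $\Sigma$ \emph{$(u,v)$-regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] For some finite set $Z\supset\{x_-,x_+\}$, the function $G$ extends norm continuously from the upper half-plane to $I\setminus Z$, and $w(x)=-\pi^{-1}\im G(x+i0)$ is invertible there.
\item[(R2)] Each $y\in\{0,1\}\setminus I$ has a punctured neighbourhood of zero mass. The atom $\Sigma(\{y\})$ is invertible if $\nu(\{y\})>0$, and is zero otherwise.
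\end{itemize}
The measure $\nu$ is regular. A regular measure dominates a positive multiple of Lebesgue measure on some interval. By Lemma \ref{domination}, all its $U_k$ and $1-U_k$ are then invertible. The proof rests on the next two lemmas.

\begin{lem}\label{step}
Let $\tau(1)<\infty$, and let $\Sigma,\tilde\Sigma$ be as in Lemma \ref{shiftlem}. Then $\Sigma$ is $(u,v)$-regular if and only if $\tilde\Sigma$ is $(v,u)$-regular. In that case
\[
\Ss_{u,v}(\Sigma)=\tau H_u(U_1)+\Ss_{v,u}(\tilde\Sigma).
\]
\end{lem}

\begin{lem}\label{lsc}
Let $\Sigma_j\to\Sigma$.
\begin{enumerate}
\item[(a)] $\Ss(\Sigma)\le\liminf\Ss(\Sigma_j)$.
\item[(b)] $\Cc(\Sigma)\le\liminf\Cc(\Sigma_j)$, provided that either $\Sigma_j\ge\varepsilon\nu$ for a fixed $\varepsilon>0$, or the moments converge in norm.
\end{enumerate}
\end{lem}

Iterating Lemma \ref{step} gives two facts when $\tau(1)<\infty$.
\begin{itemize}
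\item[(A)] If $\Sigma$ is regular, then $\Cc(\Sigma)\le\Ss(\Sigma)$. Indeed, the remainder after each step is nonnegative.
\item[(B)] If all $U_k$ and $1-U_k$ are invertible and $U_k=u_k$ for large $k$, then $\Cc(\Sigma)=\Ss(\Sigma)$. Indeed, some even iterate of the shift maps $\Sigma$ to $\nu$. So $\Sigma$ is regular and the remainder is zero.
\end{itemize}
Fix projections $e_j\uparrow1$ of finite trace.

\medskip\noindent\emph{Step 1: $\Ss\le\Cc$.} We may assume $\Cc(\Sigma)<\infty$, so that $\Sigma=\Psi(U)$ is nontrivial. Put
\[
U_k^j=u_k+(1-1/j)\,e_j(U_k-u_k)e_j\quad(k\le j),\qquad U^j_k=u_k\quad(k>j),
\]
and $\Sigma_j=\Psi(U^j)$. This measure is the direct sum of $(1-e_j)\nu$, on which both functionals vanish, and a measure over $e_j\M e_j$ to which (B) applies. By (T2) and the convexity of $H_s$,
\[
\Ss(\Sigma_j)=\Cc(\Sigma_j)\le\Cc(\Sigma).
\]
By \eqref{moments}, $\Sigma_j\to\Sigma$. Lemma \ref{lsc}(a) concludes.

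\medskip In the remaining steps we assume $\Ss(\Sigma)<\infty$ and prove $\Cc(\Sigma)\le\Ss(\Sigma)$.

\medskip\noindent\emph{Step 2: $\tau(1)<\infty$ and $\Sigma\ge\varepsilon\nu$.} Choose $\pi_n$ as in Lemma \ref{density}, such that $I$ is a union of cells of positive length and each point of $\{0,1\}\setminus I$ is a cell. Let $h_n=\Sigma(A)/\nu(A)$ on each cell $A$ with $\nu(A)>0$, and let
\[
O_n=\{x\in(0,1)\setminus I:\ \min(x,1-x)<1/n\}.
\]
Let $\Sigma^{n}$ be the probability measure which vanishes on $O_n$, equals $(h_n+\Sigma(O_n)/\nu(I))\,\nu$ on $I$, and equals $\Sigma$ elsewhere. Then $\Sigma^{n}\ge\varepsilon\nu$. Also $\Sigma^{n}\to\Sigma$, because $O_n\downarrow\emptyset$ and the mesh tends to $0$.

On $I$, the density of $\Sigma^n$ is $\rho$ times an invertible step function, so (R1) holds. Condition (R2) follows from $\Sigma\ge\varepsilon\nu$ and $\int F\,d\Nn_\Sigma<\infty$. The outlier term has not increased, and
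\[
\K(\nu|\Sigma^{n})\le-\int\tau\log h_n\,d\nu=\K_{\pi_n}(\nu|\Sigma)\le\K(\nu|\Sigma).
\]
By Lemma \ref{lsc}(b) and (A), $\Cc(\Sigma)\le\liminf\Cc(\Sigma^{n})\le\Ss(\Sigma)$.

\medskip\noindent\emph{Step 3: $\tau$ arbitrary and $\Sigma\ge\varepsilon\nu$.} The measures $\Sigma_j=e_j\Sigma e_j+(1-e_j)\nu$ dominate $\varepsilon\nu$ and converge to $\Sigma$. Compression does not increase $\K_\pi$, by (T2), and it does not increase ranks. So Step 2, applied in $e_j\M e_j$, gives
\[
\Cc(\Sigma_j)=\Cc(e_j\Sigma e_j)\le\Ss(e_j\Sigma e_j)\le\Ss(\Sigma).
\]
Lemma \ref{lsc}(b) concludes.

\medskip\noindent\emph{Step 4: the general case.} Let $\Sigma_\varepsilon=(1-\varepsilon)\Sigma+\varepsilon\nu$. It has the same outlier term as $\Sigma$. Its entropy is not larger, since $\Phi(s,(1-\varepsilon)y+\varepsilon s)\le\Phi(s,y)$. By Step 3, $\Cc(\Sigma_\varepsilon)\le\Ss(\Sigma)$. As $\varepsilon\to0$ the moments converge in norm, so Lemma \ref{lsc}(b) applies once more.\qed

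\subsection{Proof of Theorem \ref{converse}}

Theorem \ref{main} shows that 2 implies 1. Assume 1. Let $s_k=U_k(\nu)$, $u=s_1$ and $v=s_2$. Taking $\mu=\nu$ in \eqref{abstract} gives $f_k(s_k)=0$ for all $k$.

For small real $\theta$, let $\mu_\theta=g_\theta^{-1}\nu$, where $g_\theta(x)=c_\theta(1-\theta x)$ and $c_\theta$ normalizes the mass. Let $t_\theta$ be the mean of $\mu_\theta$. If $\mu$ also has mean $t_\theta$, then $g_\theta\mu$ is a probability measure and
\[
\K(\nu|\mu)=\K(\nu|g_\theta\mu)+\K(\nu|\mu_\theta).
\]
So $\mu_\theta$ is the unique minimizer of the left side of \eqref{abstract} among measures of mean $t_\theta$. The right side is minimized by $\Psi(t_\theta,s_2,s_3,\dots)$. These two measures therefore coincide, and the shift of $\mu_\theta$ does not depend on $\theta$.

Let $G_\theta$ be the Stieltjes transform of $\mu_\theta$. By \eqref{shift},
\[
\frac{1-t_\theta}{t_\theta}\cdot\frac{zG_\theta(z)-1}{1+(1-z)G_\theta(z)}
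\]
does not depend on $\theta$. At $\theta=0$ we have $\partial_\theta\mu_\theta=(x-u)\nu$. Hence $\partial_\theta G_\theta=(z-u)G-1$, where $G=G_0$, and $\partial_\theta t_\theta=\operatorname{Var}\nu=u(1-u)v$. Differentiating, we get
\[
(z-u)G-1=v\,(zG-1)\big(1+(1-z)G\big),
\]
that is,
\[
vz(1-z)G^2+\big((2v-1)z+u-v\big)G+1-v=0.
\]
The discriminant is $\Delta(z)$, and the only root with $G\sim1/z$ at infinity is \eqref{Gnu}.\qed

\subsection{Proof of Theorem \ref{hermite}}

We supply the ingredients of Section \ref{s61}. Replace $(U_k)$ by $(B_1,A_1^2,B_2,A_2^2,\dots)$ and $(u_k)$ by $(0,1,0,1,\dots)$. Replace $H_{u_k}$ alternately by the convex functions $t^2/2$ and $\phi$. Let $\Psi$ give the spectral measure of the block Jacobi matrix. The analogue of \eqref{moments} is
\[
M_{2k-1}=q_{2k-1}+W_{k-1}B_kW_{k-1}^*,\qquad M_{2k}=q_{2k}+W_{k-1}A_k^2W_{k-1}^*,
\]
where $W_k=A_1\cdots A_k$ and each $q_j$ is a polynomial in the preceding Jacobi coefficients.

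The coefficients of $\Sigma$ are bounded by $\|X\|$. So all the approximating measures of Section \ref{s61} live on one compact interval. On that interval the proofs of Lemmas \ref{domination} and \ref{lsc} apply with $A_k$ in place of $R_k$. The bound in Lemma \ref{domination} now reads $A_k^2\ge c_k$.

It remains to prove the analogue of Lemma \ref{step}. Regularity now means (R1) on $[-2,2]$. Let $\tau(1)=1$, let $A_1$ be invertible, and obtain $\tilde\Sigma$ by deleting $B_1$ and $A_1$. Then
\[
G^{-1}=z-B_1-A_1\tilde GA_1.
\]
Taking imaginary parts shows that $\Sigma$ and $\tilde\Sigma$ are regular simultaneously. It also shows that their densities satisfy $\ell(h)=\ell(\tilde h)+2\ell(A_1)+2\ell(\hat G)$ on $[-2,2]$, where $\hat G=G/G_{\SC}$.

Apply Lemma \ref{krein} to $\Sigma$ and to $\SC$, and let $\eta$ be the difference of the two functions $\xi$. Then $\ell(\hat G(z))=\re\int\eta(t)(z-t)^{-1}dt$. Comparing the coefficients of $z^{-2}$ at infinity gives
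\[
\int t\,\eta(t)\,dt=\tfrac12\tau(B_1^2)+\tau(A_1^2)-1.
\]
Since $2\,\mathrm{p.v.}\!\int(x-t)^{-1}d\SC(x)=F_{\SC}'(t)-t$, the duality of the Hilbert transform yields
\[
\K(\SC|\Sigma)=\K(\SC|\tilde\Sigma)+\tfrac12\tau(B_1^2)+\tau\phi(A_1^2)-\int F_{\SC}'\,\eta\,dt.
\]
As in \eqref{outl} below, $\int F_{\SC}\,d\Nn_\Sigma=\int F_{\SC}\,d\Nn_{\tilde\Sigma}+\int F_{\SC}'\,\eta\,dt$. The sum of the last two identities is the required one-step formula. Steps 1--4 now apply, with $O_n=\emptyset$.\qed

\subsection{Proof of Theorem \ref{law}}

Conjugating $P$ by an independent Haar unitary of $\Ll_0^\perp$ does not change the distribution of $\Sigma_n$. So we may assume that $P$ is uniform on $\Ll_0^\perp$.

We claim that, given $U_1,E_1,\dots,U_k,E_k$, the restriction of $P_{k+1}$ to $\Ll_{k-1}^\perp$ and the restriction of $P_k$ to $\Ll_k^\perp$ are independent uniform projections. This holds for $k=0$.

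If it holds for $k$, then $U_{k+1}$ is a $p\times p$ corner of the first of these projections. Revealing $(U_{k+1},E_{k+1})$ amounts to revealing $P_{k+1}E_k$. This does not affect the second projection. It leaves the conditional law of the first invariant under conjugation by unitaries of $\Ll_{k+1}^\perp$. Since $\Ll_{k+1}$ reduces $P_{k+1}$, the claim holds for $k+1$.

Each block $\Theta(U_j)$ in \eqref{PQ} has rank $p$ and corank $p$. Thus $U_{2k-1}$ is a corner of a projection of rank $K-(k-1)p$ and corank $n-K-(k-1)p$. Likewise, $U_{2k}$ is a corner of a projection of rank $N-kp$ and corank $n-N-(k-1)p$. The conditional laws are therefore the stated ones. They do not depend on the past, and they make each $R_j$ almost surely invertible.\qed

\subsection{Proof of Theorem \ref{ldp}}

Assume first that $p/n\to0$. We treat (i) and (ii) together. If $a_n$ denotes the speed, then $a_n\tau=n\tr$ in both cases.

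\medskip\noindent\emph{Estimates for one coefficient.} Fix $k$. Let $\lambda$ be the normalized Lebesgue measure on $\{0\le U\le1\}$. This set is an operator norm ball of radius $1/2$. So a ball of radius $\varepsilon$ inside it has measure $(2\varepsilon)^{p^2}=e^{-o(np)}$.

By Theorem \ref{law}, $U_k$ has $\lambda$-density $Z_n^{-1}\exp(-n'\tr H_{s_n}(U))$, where $n'/n\to1$ and $s_n\to u_k$. Clearly $Z_n\le1$, and integrating over small balls around $u_k$ gives $\log Z_n=o(np)$.

For $0<\theta<1$, the function $\theta H_{u_k}-(n'/n)H_{s_n}$ is a linear combination of $\log t$, $\log(1-t)$ and $1$. Its coefficients tend to those of $-(1-\theta)H_{u_k}$, so its supremum tends to $0$. Hence
\begin{equation}\label{up}
\mathbb E\exp\big(\theta n\tr H_{u_k}(U_k)\big)\le e^{o(np)}.
\end{equation}
If $\delta\le Y_n\le1-\delta$ and $\varepsilon<\delta/2$, then Weyl's inequality for eigenvalues gives
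\begin{equation}\label{low}
\mathbb P(\|U_k-Y_n\|\le\varepsilon)\ge\exp\big(-n\tr H_{u_k}(Y_n)-c_\delta\,\varepsilon np-o(np)\big).
\end{equation}

\noindent\emph{The LDP for the coefficients.} In case (i), let $\mathcal Y=\{0\le U\le1\}^{\mathbb N}$. In case (ii), let $\mathcal Y$ be the closure of the set of joint laws of matrix sequences $0\le U_k\le1$. By the GNS construction, each of its points is realized in a tracial von Neumann algebra.

The space $\mathcal Y$ is compact. The functions $\mathcal I_m=\sum_{k\le m}\tau H_{u_k}(U_k)$ are lower semicontinuous on it, and we put $\mathcal I=\sup_m\mathcal I_m$. Choose $m_n\to\infty$ admissible in Theorem \ref{law}. Let $y_n\in\mathcal Y$ be given by the first $m_n$ canonical moments of $\Sigma_n$, followed by the $u_k$.

If $c<\mathcal I(y)$, then some open set $\{\mathcal I_m>c\}$ contains $y$. By independence and \eqref{up}, it contains $y_n$ with probability at most $\exp(-\theta ca_n+o(a_n))$. By compactness, this gives the upper bound.

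For the lower bound, let $O$ be an open neighbourhood of $y$. Replace $U_k$ by $u_k+\theta(U_k-u_k)$ with $\theta<1$ close to $1$. This keeps $y$ in $O$ and does not increase $\mathcal I(y)$. Now $y$ is a limit of sequences $(Y_{n,k})_k$ of $p\times p$ matrices with spectra in a fixed interval $[\delta,1-\delta]$. In case (ii) these are obtained from the approximating matrices by taking direct sums of copies and padding with a scalar block of size $o(p)$.

For some $m$, all small $\varepsilon$ and all large $n$, the inequalities $\|U_k-Y_{n,k}\|\le\varepsilon$ for $k\le m$ imply $y_n\in O$. By independence and \eqref{low}, $\liminf a_n^{-1}\log\mathbb P(y_n\in O)\ge-\mathcal I(y)$. So $y_n$ satisfies the LDP with rate $\mathcal I$.

\medskip\noindent\emph{Contraction.} By \eqref{moments}, $\Psi$ induces a continuous map from $\mathcal Y$ to the state space. Its image is compact. By Lemma \ref{domination}, the image contains $(1-\varepsilon)\Sigma+\varepsilon\nu_{u,v}$ for every matrix measure $\Sigma$, so the map is onto.

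Theorem \ref{main} gives $\mathcal I=\Ss_{u,v}\circ\Psi$. The measures $\Psi(y_n)$ and $\Sigma_n$ share their first $m_n$ moments, so they are exponentially equivalent. The LDP follows from \cite[Theorems 4.2.1 and 4.2.13]{DZ}.

\medskip\noindent\emph{Necessity in (ii).} The rate function vanishes only at the law of $\nu_{u,v}$. So the LDP forces $p^{-1}\tr(U_1-K/n)^2\to0$ in probability, hence in mean. The second moments of the entries of $Q$ give
\[
\mathbb E\,\frac1p\tr\Big(U_1-\frac Kn\Big)^2=\frac{K(n-K)(np-1)}{n^2(n^2-1)},
\]
which tends to $0$ only if $p/n\to0$.\qed

\section{Proof of the technical lemmas}\label{s7}

\subsection{Proof of Lemma \ref{domination}}

Let $p_k$ be the $k$-th orthogonal polynomial of $\mu$, with positive leading coefficient and $\sup_{[0,1]}|p_k|=1$. Put $c_k=\int x^kp_k\,d\mu>0$. Assume that $R_1,\dots,R_{k-1}$ are invertible.

The measures $\Sigma\pm p_k\mu$ belong to $\Pp(\M)$ and have the same first $k-1$ moments as $\Sigma$. By \eqref{moments}, their $k$-th canonical moments are $U_k\pm c_k(W_{k-1}^*W_{k-1})^{-1}$. These lie between $0$ and $1$, and $\|W_{k-1}\|\le1$. So $c_k\le U_k\le1-c_k$.

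The inverses $W_{k-1}^{-1}$ are thus bounded uniformly in $\Sigma$. Strong continuity follows by induction, on solving \eqref{moments} for $U_k$.\qed

\subsection{Proof of Lemma \ref{shiftlem}}

Use the model \eqref{PQ}. On the coordinates $1,2,\dots$, let
\[
\tilde P=1\oplus\Theta(U_3)\oplus\cdots,\qquad\tilde Q=\Theta(U_2)\oplus\Theta(U_4)\oplus\cdots .
\]
Let $\tilde J$ be the compression of $\tilde Q$ to the range of $\tilde P$, so that $\tilde G=E_1^*(z-\tilde J)^{-1}E_1$. On that range define
\[
\Gamma=1+E_1(V^{1/2}-1)E_1^*,\qquad\Omega=E_0U_1^{1/2}E_1^*+\Gamma.
\]
Then $Q=\Omega\Omega^*$ and $P=E_0E_0^*+\tilde Q$. Hence
\[
z-\Omega^*P\Omega=z-E_1U_1E_1^*-\Gamma\tilde J\Gamma=\Gamma\big(z-\tilde J-(1-z)E_1TE_1^*\big)\Gamma.
\]
Put $Y=T^{1/2}\tilde GT^{1/2}$. For large $|z|$, the Schur complement formula gives
\[
zG-1=E_0^*\Omega(z-\Omega^*P\Omega)^{-1}\Omega^*E_0=T^{1/2}\big(\tilde G^{-1}-(1-z)T\big)^{-1}T^{1/2}=Y\big(1-(1-z)Y\big)^{-1}.
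\]
Therefore $zD=1+(1-z)(zG-1)=(1-(1-z)Y)^{-1}$. This is \eqref{shift}, which extends to $z\notin[0,1]$ by analyticity.\qed

\subsection{Proof of Lemma \ref{density}}

Let $h_n=\Sigma(A)/\nu(A)$ on each $A\in\pi_n$ with $\nu(A)>0$. Let $\mathbb E_n$ be the conditional expectation given $\pi_n$ under $\nu$. Then $\mathbb E_nh_m\le h_n$ for $m\ge n$. With $Y_n=(1+h_n)^{-1}$,
\[
(Y_m-Y_n)^2\le(Y_m-Y_n)(1+h_m)(Y_m-Y_n)=Y_m-2Y_n+Y_n(1+h_m)Y_n.
\]
Integrating gives $\int(Y_m-Y_n)^2d\nu\le\int(Y_m-Y_n)\,d\nu$. So the bounded sequence $\int Y_n\,d\nu$ increases, and $Y_n$ converges strongly on $L^2(\nu;\Hh)$ to some $Y\in L^\infty(\nu)\bar\otimes\M$.

The function $y^{-1}-1$ is nonnegative and lower semicontinuous on $[0,1]$. So for every cell $A$ and every $\zeta\in\Hh$,
\[
\int_A\langle(Y^{-1}-1)\zeta,\zeta\rangle\,d\nu\le\liminf_n\int_A\langle h_n\zeta,\zeta\rangle\,d\nu\le\langle\Sigma(A)\zeta,\zeta\rangle .
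\]
The inequality between the outer terms extends to all Borel sets. Taking $\zeta$ in a countable dense set shows that $Y(x)$ is injective almost everywhere. Thus $h=Y^{-1}-1$ is well defined and $h\nu\le\Sigma$.

Suppose that $g\nu\le\Sigma$, and let $g_r=\min(g,r)$. Then $\mathbb E_ng_r\le h_n$. By martingale convergence, $\mathbb E_ng_r\to g_r$ strongly on $L^2(\nu;\Hh)$. Hence $Y\le(1+g_r)^{-1}$ for all $r$, that is, $g\le h$.

For a unit vector $\zeta$ and $\varepsilon\ge0$, put
\[
L_n^\varepsilon=-\int\langle\log(h_n+\varepsilon)\zeta,\zeta\rangle\,d\nu,
\]
and define $L^\varepsilon$ likewise with $h$. The logarithm is operator monotone and operator concave, so $L_n^\varepsilon$ increases with $n$. It also increases as $\varepsilon\downarrow0$.

The spectral distributions of $h_n$ in the vector $1\otimes\zeta$ converge weakly to that of $h$, and their means are at most $1$. Hence $L^\varepsilon_n\to L^\varepsilon$ for $\varepsilon>0$. Exchanging the two suprema gives $L_n^0\uparrow L^0$. Since $\Sigma([0,1])=1$,
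\[
L_n^0=\sum_{A\in\pi_n}\langle\Phi(\nu(A),\Sigma(A))\zeta,\zeta\rangle,\qquad L^0=\int\langle\phi(h)\zeta,\zeta\rangle\,d\nu+\langle\Sigma^s([0,1])\zeta,\zeta\rangle.
\]
Write $\tau$ as a sum of vector functionals and apply monotone convergence.\qed

\subsection{Proof of Lemma \ref{krein}}

For $\im z>0$, the operator $\im D(z)$ is negative and invertible. Apply the formula $\log Y=\int_0^\infty((1+s)^{-1}-(Y+s)^{-1})\,ds$ to $D$ and to $-D$, and note that $\log(-D)=\log D+i\pi$. This gives $-\pi\le\im\log D\le0$.

So $-\tau\log D$ is a Herglotz function whose representing measure has a density $0\le\xi\le1$. This density has the stated values on intervals where $D$ is definite. In particular, $\xi=1$ on $(-\infty,0)$ and $\xi=0$ on $(1,\infty)$. Since $zD(z)\to V$ at infinity,
\begin{equation}\label{logD}
\tau\log D(z)=\tau\log V-\log z+\int_0^1\frac{\xi(t)}{z-t}\,dt.
\end{equation}
Taking real parts gives \eqref{phase}.

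By the domination hypothesis, every monic polynomial with coefficients in $\M$ has an invertible squared norm with respect to $\Lambda$. So the Gram--Schmidt procedure works in $\M$. It realizes $V^{-1/2}\Lambda V^{-1/2}$ as the spectral measure, at the first coordinate $E$, of a block Jacobi matrix $J\in B(\ell^2)\bar\otimes\M$ with invertible off-diagonal blocks.

Let $J_1$ be $J$ without its first row and column. The Schur complement formula gives the stated form of $D^{-1}$. It also shows that $\Lambda_1=C\Lambda_{J_1}C^*$, where $C$ is invertible and $\Lambda_{J_1}$ is the spectral measure of $J_1$.

Let $\Tr=\tr\otimes\tau$. The range projection $r_A$ of $1_A(J)E$ has trace $\rk\Lambda(A)$. As a partition $(A_i)$ of $A$ is refined, $\sum_ir_{A_i}$ increases to $1_A(J)$, because $E$ is cyclic. Hence $\Nn_\Lambda(A)=\Tr1_A(J)$. In the same way, $\Nn_{\Lambda_1}(A)=\Tr1_A(J_1)$.

With $G_J=E^*(z-J)^{-1}E=V^{-1/2}DV^{-1/2}$, block inversion gives
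\[
(z-J)^{-1}-0\oplus(z-J_1)^{-1}=(z-J)^{-1}E\,G_J^{-1}E^*(z-J)^{-1}.
\]
The trace of the right side is $-\tau(G_J^{-1}\partial_zG_J)=-\partial_z\tau\log D$. Put $J_0=0\oplus J_1$. By \eqref{logD},
\[
\Tr\big((z-J)^{-1}-(z-J_0)^{-1}\big)=\int_0^1\frac{\xi(t)}{(z-t)^2}\,dt.
\]
Expanding at infinity gives $\Tr(f(J)-f(J_0))=\int f'\xi\,dt$ for polynomials $f$.

The difference $J-J_0$ has finite trace norm, and $\|e^{isJ}-e^{isJ_0}\|_1\le|s|\,\|J-J_0\|_1$. By Fourier inversion, $\|f(J)-f(J_0)\|_1\le c\|f\|_{C^3[-1,2]}$. So the formula extends to smooth $f$. For $f\ge0$ with $f(0)=0$, it reads $\Tr f(J)=\Tr f(J_1)+\int f'\xi\,dt$ in $[0,\infty]$. This is \eqref{trace}.\qed

\subsection{Proof of Lemma \ref{step}}

By homogeneity we take $\tau(1)=1$. Note that $I$, $\rho$ and the restriction of $F$ to $(0,1)$ are symmetric in $u,v$.

\medskip\noindent\emph{Regularity.} An operator with definite and invertible imaginary part is invertible. So \eqref{shift} shows that (R1) holds for $\Sigma$ if and only if it holds for $\tilde\Sigma$. Taking imaginary parts in \eqref{shift} then gives
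\begin{equation}\label{band}
w(x)=x\,D(x)T^{1/2}\tilde w(x)T^{1/2}D(x)^*,\qquad x\in I\setminus Z.
\end{equation}

Suppose that $1\notin I$. The laws $\nu_{u,v}$ and $\nu_{v,u}$ both charge $1$, or neither does. If $\Sigma$ vanishes on a punctured neighbourhood of $1$, then $D$ is analytic at $1$ and $D(1)=1-\Sigma(\{1\})\ge V$. If $\tilde\Sigma$ does, then the right side of \eqref{shift} is analytic at $1$, with value $1+T^{1/2}\tilde\Sigma(\{1\})T^{1/2}\ge1$. So each property implies the other, and
\begin{equation}\label{at1}
T^{1/2}\tilde\Sigma(\{1\})T^{1/2}=\Sigma(\{1\})D(1)^{-1}.
\end{equation}
Thus the two conditions (R2) at $1$ are equivalent.

Suppose that $v>u$. Condition (R2) at $0$ says, for $\Sigma$, that $zD(z)$ is analytic and invertible at $0$. For $\tilde\Sigma$ it says that $\tilde G$ is analytic at $0$, in which case $\tilde G(0)\le0$. These are equivalent, since $(zD)^{-1}=1-(1-z)T^{1/2}\tilde GT^{1/2}$. Moreover,
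\begin{equation}\label{at0a}
\Sigma(\{0\})=\lim_{z\to0}zD(z).
\end{equation}

Suppose that $u>v$. Condition (R2) at $0$ says, for $\Sigma$, that $D$ is analytic at $0$, in which case $D(0)\le-V$. For $\tilde\Sigma$ it says that $z\tilde G(z)$ is analytic and invertible at $0$. These are equivalent by \eqref{shift}, and
\begin{equation}\label{at0b}
T^{1/2}\tilde\Sigma(\{0\})T^{1/2}=-D(0)^{-1}.
\end{equation}

\noindent\emph{The phase.} From now on both measures are regular. All the formulas above also hold for the pair $\nu_{u,v},\nu_{v,u}$, whose function $D$ we call $D_\nu$. Put
\[
\hat D=\frac D{D_\nu},\qquad\hat V=\frac V{1-u},\qquad\hat T=\frac{1-u}u\,T.
\]
Then $\hat D$ is analytic and invertible at each point of $\{0,1\}\setminus I$.

Apply Lemma \ref{krein} to $\Lambda=(1-x)\Sigma$ and to $(1-x)\nu_{u,v}$, and let $\eta$ be the difference of the two functions $\xi$. Near each point of $\{0,1\}\setminus I$, the functions $D$ and $D_\nu$ are definite with the same sign, so $\eta=0$ there. By \eqref{phase},
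\begin{equation}\label{hatD}
\ell(\hat D(z))=\ell(\hat V)+\re\int_0^1\frac{\eta(t)}{z-t}\,dt.
\end{equation}
This holds in the upper half-plane, at the points of $\{0,1\}\setminus I$, and as a principal value almost everywhere on $I$.

By Stieltjes inversion, $\gamma=2\rho\,dx+|u-v|\delta_0+|1-u-v|\delta_1$ is the probability measure with
\[
\int\frac{d\gamma(x)}{x-z}=\frac{\sqrt{\Delta(z)}}{z(1-z)}.
\]
At $z=t+i0$ with $0<t<1$, the real part of the right side is $F'(t)$. Since $\rho\in L^{3/2}$ and $\eta\in L^3$, M.~Riesz's theorem on the Hilbert transform shows that $\ell(\hat D)\in L^1(\gamma)$ and allows us to exchange the integrals. Thus \eqref{hatD} gives
\begin{equation}\label{average}
\int\ell(\hat D)\,d\gamma=\ell(\hat V)+\int_0^1F'\eta\,dt.
\end{equation}

\noindent\emph{The entropies.} Let $h$ be the density of $\Sigma$ with respect to $\nu_{u,v}$, and $\tilde h$ that of $\tilde\Sigma$ with respect to $\nu_{v,u}$. On $I$ they equal $vw/\rho$ and $u\tilde w/\rho$. At an atom of the reference law they are the ratios of the masses. Dividing \eqref{band}--\eqref{at0b} by the same formulas for the reference pair, we get
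\begin{align*}
\ell(h)&=\ell(\tilde h)+\ell(\hat T)+2\ell(\hat D)&&\text{on }I\setminus Z,\\
\ell(h(1))&=\ell(\tilde h(1))+\ell(\hat T)+\ell(\hat D(1))&&\text{if }u+v>1,\\
0&=\ell(\hat D(1))&&\text{if }u+v<1,\\
\ell(h(0))&=\ell(\hat D(0))&&\text{if }v>u,\\
0&=\ell(\tilde h(0))+\ell(\hat T)+\ell(\hat D(0))&&\text{if }u>v.
\end{align*}
The third line holds because $D(1)=D_\nu(1)=1$ in that case.

Integrate the first line against $\rho$. Multiply the relevant line at $1$ by $|1-u-v|$ and the relevant line at $0$ by $|u-v|$, and add. By \eqref{nu}, $\ell(h)$ is integrated against $v\nu_{u,v}$, the sum $\ell(\tilde h)+\ell(\hat T)$ against $u\nu_{v,u}$, and $\ell(\hat D)$ against $\gamma$. With \eqref{average},
\begin{equation}\label{entr}
v\K(\nu_{u,v}|\Sigma)=u\K(\nu_{v,u}|\tilde\Sigma)-u\ell(\hat T)-\ell(\hat V)-\int_0^1F'\eta\,dt.
\end{equation}
The last three terms are finite, and $-u\ell(\hat T)-\ell(\hat V)=\tau H_u(U_1)$.

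\medskip\noindent\emph{The outliers.} By \eqref{shift}, $\Lambda_1=x(1-x)T^{1/2}\tilde\Sigma T^{1/2}$. So $\Nn_\Lambda=\Nn_\Sigma$ and $\Nn_{\Lambda_1}=\Nn_{\tilde\Sigma}$ on $(0,1)$. The reference laws vanish on $(0,1)\setminus I$. Hence \eqref{trace} gives
\[
\int f\,d\Nn_\Sigma=\int f\,d\Nn_{\tilde\Sigma}+\int f'\eta\,dt,\qquad0\le f\in C_c^\infty((0,1)\setminus I).
\]
Take $f=\chi\,\theta_j(F)$. Here $\theta_j$ is smooth, vanishes near $0$, and satisfies $0\le\theta_j'\uparrow1$ on $(0,\infty)$. The smooth cutoff $\chi$ vanishes near $\{0,1\}\setminus I$, and within $(0,1)$ it differs from $1$ only where $\eta$, $\Sigma$ and $\tilde\Sigma$ vanish. By (R2) and the definition of $F$, the points $0$ and $1$ contribute nothing to either outlier term. Letting $j\to\infty$, we get
\begin{equation}\label{outl}
\int F_{u,v}\,d\Nn_\Sigma=\int F_{v,u}\,d\Nn_{\tilde\Sigma}+\int_0^1F'\eta\,dt.
\end{equation}
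Adding \eqref{entr} and \eqref{outl} proves the lemma.\qed

\subsection{Proof of Lemma \ref{lsc}}

(a) Since $\Hh$ is separable, $\Sigma$ has at most countably many atoms. Call $A$ a continuity set if it is a finite union of intervals whose boundary in $[0,1]$ contains no atom of $\Sigma$. Integrals of continuous functions converge strongly. Squeezing $1_A$ between continuous functions shows that $\Sigma_j(A)\to\Sigma(A)$ strongly for every continuity set.

Choose partitions $\pi_n$ made of continuity sets. By (T1) and Lemma \ref{density},
\[
\K_{\pi_n}(\nu|\Sigma)\le\liminf_j\K_{\pi_n}(\nu|\Sigma_j)\le\liminf_j\K(\nu|\Sigma_j).
\]
Letting $n\to\infty$ handles the entropy.

Next let $O$ be open in $[0,1]$. By inner regularity and (T1), applied to $1_{(0,1]}$, the supremum defining $\Nn_\Sigma(O)$ may be restricted to disjoint compact sets. These can be enlarged to disjoint continuity sets inside $O$. By (T1) again, $\Nn_\Sigma(O)\le\liminf\Nn_{\Sigma_j}(O)$.

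The sets $\{F>t\}$ are open, and $\int F\,d\Nn_\Sigma=\int_0^\infty\Nn_\Sigma(F>t)\,dt$. Fatou's lemma concludes.

\medskip
(b) The first case follows from Lemma \ref{domination} and (T1).

In the second case we may assume that $\Cc(\Sigma_j)$ is bounded and converges. We use that the $\tau$-measurable operators form a topological $*$-algebra for convergence in measure \cite{Ne}. On bounded sequences, this convergence implies strong convergence and is preserved by continuous functional calculus.

We show by induction that the canonical moment $U_k$ of $\Sigma$ is defined, that $U_k(\Sigma_j)\to U_k$ in measure, and that $\tau H_{u_k}(U_k)<\infty$. Assume this for all indices $i<k$. Finiteness of $\tau H_{u_i}(U_i)$ implies that $R_i$ is injective and that $\tau(1_{[0,\delta]}(R_i))<\infty$ for small $\delta$. So $U_k$ is defined, and $W_{k-1}$ has a $\tau$-measurable inverse.

By \eqref{moments} and the induction hypothesis,
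\[
W_{k-1}\big(U_k(\Sigma_j)-U_k\big)W_{k-1}^*\to0\quad\text{in measure}.
\]
Hence $U_k(\Sigma_j)\to U_k$ in measure. By (T1), $\tau H_{u_k}(U_k)\le\liminf_j\tau H_{u_k}(U_k(\Sigma_j))<\infty$. This completes the induction, and summing over $k$ proves the claim.\qed

\end{document}
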